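\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{A sharp spectral Erd\H{o}s--Stone theorem\\ for directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a family $\F$ of digraphs, let $\tau n^2+o(n^2)$ be the largest number of arcs and $\sigma n+o(n)$ the largest spectral radius of an $\F$-free digraph of order $n$. For undirected graphs the corresponding densities are equal, and this underlies the theorems which say that spectral extremal graphs are edge extremal. For digraphs they can differ, and we give sharp bounds on the difference. If $\tau>1/2$, then $\sigma$ lies between the logarithmic mean and the arithmetic mean of $1$ and $2\tau-1$. Both bounds are attained whenever $\tau=1-\frac1{2r}$. We also show that every spectral extremal digraph has at least $(\sigma-o(1))n^2$ arcs. Finally, for each large $r$ we construct $r$ color-critical digraphs with exactly the same Tur\'an number as the complete digraph of order $r+1$. For each of them $\sigma$ is transcendental, and for $r-1$ of them every spectral extremal digraph falls short of the Tur\'an number by $\Omega(n^2)$ arcs.
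\end{abstract}

\hspace{.3in}\textbf{Keywords:} Spectral Tur\'an problem, digraph, Erd\H{o}s--Stone theorem

\hspace{.3in}\textbf{2020 MSC:} 05C20, 05C35, 05C50

\section{Introduction}

For a forbidden family $\F$, the \emph{Tur\'an problem} asks for the largest size $\ex(n,\F)$ of an $\F$-free graph of order $n$, and the \emph{spectral Tur\'an problem} asks for the largest spectral radius $\spex(n,\F)$. The sets of optimal graphs are written $\EX(n,\F)$ and $\SPEX(n,\F)$. A central question is how much the first problem says about the second. To first order it says everything: by Nikiforov's spectral Erd\H{o}s--Stone theorem \cite{Nik}, $\spex(n,\F)=2\,\ex(n,\F)/n+o(n)$. Building on this and on stability, Wang, Kang, and Xue \cite{WKX} proved the conjecture of Cioab\u a, Desai, and Tait \cite{CDT} that $\SPEX(n,F)\subseteq\EX(n,F)$ for large $n$ when $\ex(n,F)=e(T_{n,r})+O(1)$ and $r\ge2$. Fang, Tait, and Zhai \cite{FTZ} allowed a linear surplus, and Byrne found the largest surplus that can be allowed. See \cite{FGKLZ} for a structural sufficient condition.

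\begin{theorem}[Byrne \cite{Byrne}]\label{thm:byrne}
For each $r\ge3$ there is an explicit optimal constant $c(r)$, with $c(r)\sim1/r$, such that the following holds. If $\F$ is a finite family of graphs with least chromatic number $r+1$, and $\ex(n,\F)\le e(T_{n,r})+Qn$ for some $Q<c(r)$ and all large $n$, then $\SPEX(n,\F)\subseteq\EX(n,\F)$ for all large $n$.
\end{theorem}

We study the same question for directed graphs, where $\ex(n,\F)$ counts arcs. The arc problem goes back to Brown and Harary \cite{BH}. Brown, Erd\H{o}s, and Simonovits \cite{BES73,BES85} solved it asymptotically: every family has asymptotically extremal digraphs consisting of boundedly many independent sets and transitive tournaments, and there is an algorithm which finds them. On the spectral side there are results for particular classes, such as digraphs of given dichromatic number \cite{LS}. We know of no general theorem, even to first order.

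The obstacle is that the spectral radius of a digraph need not be at least its average out-degree. A transitive tournament has $\binom n2$ arcs and spectral radius $0$, and transitive tournaments are building blocks of the arc extremal digraphs. Two problems therefore have to be solved before one can look for an analogue of Theorem~\ref{thm:byrne}.

\begin{problem}\label{prob:1}
For a family $\F$ of digraphs, how closely does $\ex(n,\F)$ determine $\spex(n,\F)$?
\end{problem}

\begin{problem}\label{prob:2}
How far below $\ex(n,\F)$ can the size of a digraph in $\SPEX(n,\F)$ be? Does $\SPEX(n,F)\subseteq\EX(n,F)$ hold at least when $F$ is a single color-critical digraph with the same Tur\'an number as a complete digraph?
\end{problem}

We give sharp bounds for both problems, valid for all finite or infinite families, and we answer the last question negatively.

\subsection{Notation and definitions}

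Digraphs have no loops or parallel arcs, and every forbidden digraph has at least one arc. A \emph{digon} is a pair of opposite arcs, and an \emph{oriented graph} is a digraph without digons. Two vertices are \emph{adjacent} if some arc joins them. For a digraph $D$ we denote its number of arcs by $e(D)$, its adjacency matrix by $A$, and the spectral radius of $A$ by $\lambda(D)$. The \emph{digon graph} $\Gamma(D)$ is the undirected graph on $V(D)$ whose edges are the digons. For a graph $G$, the digraph $G^*$ has a digon in place of each edge. The \emph{join} of several digraphs is their disjoint union together with all digons between different ones. As usual, $T_{n,r}$ is the Tur\'an graph and $J$ is the all-ones matrix. A digraph is \emph{color-critical} if its underlying graph has an edge whose deletion lowers the chromatic number.

A \emph{weighting} of $D$ is a probability vector $w$ on $V(D)$. We put $W=\operatorname{diag}(w)$ and $e(D,w)=w^TAw$, and we write $\lambda(D,w)$ for the spectral radius of $AW$. Replacing each vertex $v$ by an independent set of $(w_v+o(1))n$ vertices gives a \emph{blow-up} of $D$ with $(e(D,w)+o(1))n^2$ arcs and spectral radius $(\lambda(D,w)+o(1))n$. The \emph{Tur\'an density} and \emph{spectral density} of $\F$ are
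\[
\tau(\F)=\lim_{n\to\infty}\frac{\ex(n,\F)}{n^2},\qquad \sigma(\F)=\lim_{n\to\infty}\frac{\spex(n,\F)}{n}.
\]
Both limits exist by Lemma~\ref{lem:reduce}.

\subsection{Main results}

For $1/2<p<1$ let
\[
L(p)=\frac{2(1-p)}{\ln\frac1{2p-1}},
\]
and extend $L$ continuously by $L(1)=1$ and $L(p)=0$ for $p\le1/2$. For $p>1/2$, the number $L(p)$ is the logarithmic mean of $1$ and $2p-1$, while $p$ is their arithmetic mean.

\begin{theorem}\label{thm:main}
Let $\F$ be any family of digraphs, and put $\tau=\tau(\F)$ and $\sigma=\sigma(\F)$.
\begin{itemize}
\item[(i)] We have $L(\tau)\le\sigma\le\tau$.
\item[(ii)] We have $\sigma=\tau$ if and only if there are $\F$-free digraphs of order $n\to\infty$ with minimum out-degree $(\tau-o(1))n$.
\item[(iii)] Every digraph in $\SPEX(n,\F)$ has at least $(\sigma-o(1))n^2$ arcs.
\end{itemize}
\end{theorem}

The main content is the lower bound in (i). Keeping only the digons of an arc extremal digraph gives $\sigma\ge2\tau-1$, which leaves a window of length $1-\tau$. The window in (i) has length about $(1-\tau)^2/3$ when $\tau$ is near $1$. The logarithm comes from the join of $r$ equal transitive tournaments. Its Perron vector is a geometric progression along each part, its arc density is $1-\frac1{2r}$, and its spectral radius is asymptotic to $L(1-\frac1{2r})n$. Thus no family can behave worse than these joins.

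\begin{proposition}\label{prop:sharp}
For every $r\ge2$ there are families $\F_0,\F_1,\F_2$ of Tur\'an density $\tau=1-\frac1{2r}$ such that $\sigma(\F_0)=\tau$, $\sigma(\F_1)=L(\tau)$, and for large $n$ every digraph in $\SPEX(n,\F_2)$ has fewer than $\ex(n,\F_2)-\frac13(1-\tau)^2n^2$ arcs.
\end{proposition}

This gives the following answer to the first question of Problem~\ref{prob:2}.

\begin{corollary}\label{cor:loss}
Every $D\in\SPEX(n,\F)$ satisfies $\ex(n,\F)-e(D)\le(\tau-L(\tau)+o(1))n^2$. Here $\tau-L(\tau)=\frac13(1-\tau)^2+O((1-\tau)^3)$, and no bound of this form holds with a constant smaller than $\frac13$.
\end{corollary}

The families $\F_1$ and $\F_2$ are infinite. Our second theorem shows that equality in the lower bound, and a quadratic loss of arcs, both occur for a single forbidden digraph. For $r\ge2$ and $1\le j\le r$, define $\theta\in(0,1)$ and $\sigma_{r,j}$ by
\begin{equation}\label{eq:def}
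j(1-\theta^2)+2(r-j)(1-\theta)=1,\qquad
\frac1{\sigma_{r,j}}=2j\ln\frac1\theta+2(r-j)\Big(\frac1\theta-1\Big).
\end{equation}
Since $\theta$ is algebraic, the Hermite--Lindemann theorem shows that $\sigma_{r,j}$ is transcendental. Note that $\sigma_{r,r}=L(1-\frac1{2r})$.

\begin{theorem}\label{thm:single}
For every sufficiently large $r$ and every $1\le j\le r$ there is an explicit color-critical digraph $F=F_{r,j}$ with the following properties.
\begin{itemize}
\item[(i)] $\ex(n,F)=\binom n2+e(T_{n,r})=\ex(n,K_{r+1}^*)$ for all large $n$.
\item[(ii)] $\sigma(F)=\sigma_{r,j}$.
\item[(iii)] If $j<r$, then there is $c>0$ such that, for all large $n$, every digraph in $\SPEX(n,F)$ has at most $\ex(n,F)-cn^2$ arcs.
\end{itemize}
\end{theorem}

So if $\ex(n,K_{r+1}^*)$ takes the place of $e(T_{n,r})=\ex(n,K_{r+1})$, the directed version of Theorem~\ref{thm:byrne} fails even with no surplus at all.

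\subsection{Applications}

Theorem~\ref{thm:main} turns any asymptotic solution of an arc problem into a spectral estimate. For instance, $\tau=3/4$ implies $0.721<\sigma\le0.75$, and $\tau=9/10$ implies $0.896<\sigma\le0.9$. It also allows arc bounds to be deduced from spectral bounds, as one does for graphs: $\sigma(\F)\le L(p)$ with $p>1/2$ implies $\tau(\F)\le p$.

In many cases part (ii) gives $\sigma$ exactly. If $F$ is a tournament of order $r+1$, then $T_{n,r}^*$ is arc extremal \cite{BH}, so $\sigma(F)=1-\frac1r$. If $G$ is a graph with $\chi(G)=r+1$, then the Erd\H{o}s--Stone theorem applied to the digon graph shows that the join of $r$ equal regular tournaments is asymptotically arc extremal for $G^*$. Hence $\sigma(G^*)=\tau(G^*)=1-\frac1{2r}$.

\section{Proof of Theorem~\ref{thm:main}}

We first express $\tau$ and $\sigma$ as suprema over the same class of weighted digraphs, which gives the upper bound. For the lower bound we take a weighting which maximizes the arc density. Optimality makes the matrix of missing arcs positive semidefinite. We pair this matrix with a conditionally negative definite minorant of $e^{|x|}$. This removes all dependence on the digraph and leaves a convex problem on $[0,1]$, whose minimum is $L$.

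\subsection{Reduction to weighted digraphs}

An \emph{$m$-sample} of $(D,w)$ is obtained by choosing $v_1,\dots,v_m$ independently according to $w$, and forming the digraph on $[m]$ in which $ij$ is an arc when $v_iv_j$ is an arc of $D$. The next lemma is a simple case of the convergence of spectra of dense digraphs \cite{GKLPS}; we include a direct proof.

\begin{lemma}\label{lem:sample}
For every $\varepsilon>0$ there is $m_0$ such that, for $m\ge m_0$ and every $(D,w)$, an $m$-sample $H$ satisfies $e(H)\ge(e(D,w)-\varepsilon)m^2$ and $\lambda(H)\ge(\lambda(D,w)-\varepsilon)m$ with probability at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
The first inequality follows from Chebyshev's inequality. For the second we may assume $\lambda:=\lambda(D,w)\ge\varepsilon$. The eigenvalues $\mu_i$ of $AW$ are those of $W^{1/2}AW^{1/2}$, so $\sum|\mu_i|^2\le1$ by Schur's inequality. Hence the density $t_k=\sum\mu_i^k$ of closed walks of length $k\ge2$ is at most $\lambda^{k-2}$.

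Fix $k_0$ large in terms of $\varepsilon$. At most $N=\lceil4/\varepsilon^2\rceil$ eigenvalues have modulus above $\lambda/2$. By Dirichlet's approximation theorem there is a positive multiple $k\le6^Nk_0$ of $k_0$ such that their $k$th powers all have nonnegative real part. Then
\[
t_k\ge\lambda^k-(\lambda/2)^{k-2}\ge\lambda^k/2.
\]
As $k$ is bounded in terms of $\varepsilon$, Chebyshev's inequality shows that for large $m$, with probability at least $1-\varepsilon/2$, the density of closed $k$-walks in $H$ is at least $\lambda^k/4$. The upper bound on this density then gives $(\lambda(H)/m)^{k-2}\ge\lambda^k/4$. Thus $\lambda(H)/m\ge\lambda(\varepsilon^2/4)^{1/(k-2)}\ge\lambda-\varepsilon$.
\end{proof}

Call $D$ \emph{admissible} if no member of $\F$ has a homomorphism to $D$, or equivalently if all blow-ups of $D$ are $\F$-free. Subdigraphs and blow-ups of admissible digraphs are admissible.

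\begin{lemma}\label{lem:reduce}
The limits $\tau$ and $\sigma$ exist, and they are the suprema of $e(D,w)$ and $\lambda(D,w)$ over admissible $D$ and weightings $w$. Moreover, let $D_n$ be $\F$-free of order $n\to\infty$, with a weighting $w_n$ whose entries are at most $2/n$. Then $\lambda(D_n,w_n)\le\sigma+o(1)$, and for fixed $m$ an $m$-sample of $(D_n,w_n)$ is admissible with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $H$ be a digraph on $[m]$ which is not admissible. Some blow-up of $H$ is absent from every $D_n$. By Erd\H{o}s's theorem \cite{Erd}, an $m$-uniform hypergraph without a fixed complete $m$-partite subhypergraph has $o(n^m)$ edges, so $D_n$ has $o(n^m)$ copies of $H$. There are finitely many such $H$, and the last assertion follows.

Together with Lemma~\ref{lem:sample}, this shows that $e(D_n,w_n)$ and $\lambda(D_n,w_n)$ exceed the respective suprema by at most $o(1)$. Uniform weights give the upper bounds on $\ex(n,\F)/n^2$ and $\spex(n,\F)/n$. Blow-ups of admissible digraphs give the matching lower bounds.
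\end{proof}

\subsection{The upper bound}

Let $\lambda=\lambda(D,w)>0$, and choose $x\ge0$ with $AWx=\lambda x$ and $\sum w_vx_v=1$. Then $Wx$ is a weighting, and
\begin{equation}\label{eq:upper}
\lambda\Big(1+\sum_vw_v(x_v-1)^2\Big)=\lambda\sum_vw_vx_v^2=e(D,Wx).
\end{equation}
By Lemma~\ref{lem:reduce}, it follows that $\sigma\le\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The spectral radius is at least the minimum out-degree, which gives one direction. For the other, suppose $\sigma=\tau$, where we may assume $\tau>0$. Take admissible digraphs $D$ of order $n\to\infty$ with $\lambda(D)=(\tau-o(1))n$. With uniform weights, \eqref{eq:upper} gives $\sum(x_v-1)^2=o(n)$. The out-degree of $v$ differs from $\lambda(D)x_v$ by at most $\sum|x_u-1|=o(n)$. So all but $o(n)$ vertices have out-degree $(\tau-o(1))n$, and we delete the others.
\end{proof}

\subsection{The lower bound}

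The function $e^{|x|}$ does not have property (a) below. We replace it by a function which does, and which agrees with it on the range that matters.

\begin{lemma}\label{lem:g}
There is an even function $g:\mathbb R\to\mathbb R$ with $g(0)=1$ and the following properties.
\begin{itemize}
\item[(a)] If $N$ is a real positive semidefinite matrix with $N\one=0$, then $\sum_{u,v}N_{uv}\,g(h_u-h_v)\le0$ for every real vector $h$.
\item[(b)] If $x\ge0$ and $0\le a\le\ln5$, then $e^a(1+x-a)\le g(x)\le e^x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b=1.85$ and $\gamma=(e^b-1)/(2b)$, so that $6.35<e^b<6.36$ and $1.44<\gamma<1.45$. Let $\psi$ be the even function of period $2b$ with $\psi(x)=e^x-\gamma x^2$ on $[0,b]$, and put $g(x)=\gamma x^2+\psi(x)$.

For $k\ge1$ and $\omega=k\pi/b$ we have
\[
\int_0^b\psi(x)\cos(\omega x)\,dx=\frac{(-1)^ke^b-1}{1+\omega^2}-\frac{(-1)^k(e^b-1)}{\omega^2}.
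\]
This is negative for even $k$. For odd $k$ it has the sign of $e^b-1-2\omega^2$, which is negative since $2\pi^2/b^2>5.7$. The Lipschitz function $\psi$ is the sum of its Fourier series, so
\[
g(x)=c_0+\gamma x^2-\sum_{k\ge1}c_k\cos(k\pi x/b),\qquad c_k\ge0\ \ (k\ge1).
\]
Now $\sum N_{uv}=0$ and $\sum N_{uv}(h_u-h_v)^2=-2h^TNh\le0$. Also $\sum N_{uv}\cos(\omega(h_u-h_v))\ge0$ by the addition formula for the cosine. This proves (a).

For $x\le b$ we have $g(x)=e^x$, and (b) follows from convexity. On $[0,b]$ the function $e^x-2\gamma x$ is convex, equals $1$ at both ends, and is at least $2\gamma(1-\ln(2\gamma))>-1$. Hence $|\psi'|\le1$ almost everywhere. For almost all $x\ge b$ it follows that
\[
e^b-2+2\gamma(x-b)=2\gamma x-1\le g'(x)\le2\gamma x+1=e^b+2\gamma(x-b)\le e^x.
\]
Integrating gives $g(x)\le e^x$ and, with $t=x-b\ge0$,
\[
g(x)\ge6.35+4.35t+1.44t^2\ge6.21+5t\ge5(1+x-\ln5).
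\]
The middle inequality holds because $0.65^2<4\cdot0.14\cdot1.44$. Finally, $e^a(1+x-a)$ increases with $a$ for $a\le x$, and $\ln5<b$.
\end{proof}

The next proposition is our substitute for the undirected inequality between spectral radius and average degree. Its first step is the symmetrization of Motzkin and Straus \cite{MS}, which also underlies \cite{BES73}.

\begin{proposition}\label{prop:lower}
For every digraph $D$ we have $\max_w\lambda(D,w)\ge L\big(\max_we(D,w)\big)$.
\end{proposition}

\begin{proof}
Let $p=\max_we(D,w)<1$. There is nothing to prove if $p\le1/2$. If $1/2<p\le3/5$, then $D$ has a digon, and weighting its ends equally gives spectral radius $1/2>4/(5\ln5)=L(3/5)\ge L(p)$. So assume $p>3/5$, and put
\[
d=2(1-p),\qquad \ell=-\ln(1-d)\in(0,\ln5).
\]

Choose $w$ with $e(D,w)=p$ and with smallest support, and delete the vertices of weight zero. Any two remaining vertices are adjacent, because $e(D,w)$ changes linearly when weight moves between two nonadjacent vertices. Let $S=2J-A-A^T$. The vector $w$ is an interior minimizer of $w^TSw$ on the simplex, and the minimum is $d$. Therefore $Sw=d\one$, and $z^TSz\ge0$ whenever $z\perp\one$. Every vector is a multiple of $w$ plus such a $z$, and $(S-dJ)w=0$. It follows that
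\[
N=W(S-dJ)W
\]
is positive semidefinite and $N\one=0$.

Fix $\lambda'>\lambda(D,w)$. The vectors $x=(\lambda'I-AW)^{-1}\one$ and $y=(\lambda'I-A^TW)^{-1}\one$ are positive, with $AWx\le\lambda'x$ and $A^TWy\le\lambda'y$. Put $h_v=\frac12\ln(x_v/y_v)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\sum_{u,v}w_uw_vA_{uv}e^{h_v-h_u}\le
\Big(\sum_{u,v}w_uw_vA_{uv}\frac{x_v}{x_u}\Big)^{1/2}
\Big(\sum_{u,v}w_uw_vA_{uv}\frac{y_u}{y_v}\Big)^{1/2}\le\lambda'.
\end{equation}
For all $u,v$ we have
\[
A_{uv}e^{h_v-h_u}+A_{vu}e^{h_u-h_v}\ge e^{-|h_u-h_v|}+(1-S_{uv})\,g(h_u-h_v).
\]
Indeed, for a digon $S_{uv}=0$ and we use the upper bound in Lemma~\ref{lem:g}(b); for a single arc $S_{uv}=1$; and for $u=v$ both sides vanish. Multiply by $w_uw_v$ and sum. Since $w_uw_v(1-S_{uv})=e^{-\ell}w_uw_v-N_{uv}$, inequality \eqref{eq:cs} and Lemma~\ref{lem:g}(a) yield
\[
2\lambda'\ge\sum_{u,v}w_uw_v\,\Psi(|h_u-h_v|),\qquad\text{where }\Psi(z)=e^{-z}+e^{-\ell}g(z).
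\]
Let $h(t)$ be the nondecreasing step function on $[0,1]$ obtained by giving the value $h_v$ to an interval of length $w_v$ for each $v$. Then
\begin{equation}\label{eq:int}
\lambda'\ge\iint_{0<s<t<1}\Psi\big(h(t)-h(s)\big)\,ds\,dt.
\end{equation}

By Lemma~\ref{lem:g}(b) and the convexity of $e^{-z}$, for $z\ge0$ and $0\le a\le\ell$ we have
\[
\Psi(z)\ge e^{-a}+e^{a-\ell}+(e^{a-\ell}-e^{-a})(z-a).
\]
Use this in \eqref{eq:int} with $a=\ell(t-s)$. Write $\varphi(t)=h(t)-\ell t$ and $q(z)=e^{\ell(z-1)}-e^{-\ell z}$. The linear term contributes
\[
\iint_{s<t}q(t-s)\big(\varphi(t)-\varphi(s)\big)\,ds\,dt=\int_0^1\varphi(t)\int_{1-t}^{t}q(z)\,dz\,dt=0,
\]
because $q(1-z)=-q(z)$. What remains is
\[
\lambda'\ge\int_0^1(1-z)\big(e^{-\ell z}+e^{-\ell(1-z)}\big)\,dz=\int_0^1e^{-\ell z}\,dz=\frac d\ell=L(p).
\]
Letting $\lambda'$ decrease to $\lambda(D,w)$ finishes the proof.
\end{proof}

Apply Proposition~\ref{prop:lower} to admissible digraphs with $\max_we(D,w)\to\tau$. By Lemma~\ref{lem:reduce} and the continuity of $L$ we obtain $\sigma\ge L(\tau)$. This completes the proof of Theorem~\ref{thm:main}(i).

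\subsection{The size of spectral extremal digraphs}

\begin{lemma}[Friedland, Karlin \cite{FK}]\label{lem:fk}
Let $M$ be an irreducible nonnegative matrix with spectral radius $\lambda>0$. Let $x,y$ be its right and left Perron vectors, scaled so that the numbers $p_v=x_vy_v$ sum to $1$. For any positive vector $z$, the spectral radius of $M\operatorname{diag}(z)$ is at least $\lambda\prod_vz_v^{p_v}$.
\end{lemma}

\begin{proof}
The numbers $\phi_{uv}=y_uM_{uv}x_v/\lambda$ form a probability distribution whose two marginals are both $p$. If $\lambda'$ and $x'$ are the Perron root and vector of $M\operatorname{diag}(z)$, then the weighted AM--GM inequality gives
\[
\lambda'=\sum_{u,v}p_uM_{uv}z_v\frac{x'_v}{x'_u}=\lambda\sum_{u,v}\phi_{uv}\,z_v\,\frac{x'_v/x_v}{x'_u/x_u}\ge\lambda\prod_vz_v^{p_v}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We may assume $\sigma>0$. Let $D\in\SPEX(n,\F)$ and $\lambda=\lambda(D)$. Define $x,y,p,\phi$ as above for the adjacency matrix of a strong component with spectral radius $\lambda$, and set $p_v=0$ outside that component.

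We first show that $p$ is nearly uniform. Let $U=\{v:p_v>1/n\}$ and $\eta=p(U)-|U|/n=\frac12\sum_v|p_v-1/n|$. Define a weighting $w$ by
\[
nw_v=1+\frac\eta2\Big(\one_U(v)-\frac{|U|}n\Big).
\]
Since $\ln(1+t)\ge t-t^2$ for $|t|\le1/2$, we have $\sum p_v\ln(nw_v)\ge\eta^2/4$. Lemmas~\ref{lem:reduce} and~\ref{lem:fk} give $\sigma+o(1)\ge\lambda(D,w)\ge e^{\eta^2/4}\lambda/n$. Hence $\eta=o(1)$.

The unit vector $(\sqrt{p_v})_v$ is therefore at Euclidean distance $o(1)$ from $\one/\sqrt n$. As $A$ has operator norm at most $n$, we conclude that
\[
\frac{e(D)}n+o(n)=\sum_{u,v}A_{uv}\sqrt{p_up_v}=\lambda\sum_{u,v}\phi_{uv}\sqrt{\frac{x_u/y_u}{x_v/y_v}}\ge\lambda=(\sigma+o(1))n.
\]
The last sum runs over the strong component, and the inequality is again AM--GM.
\end{proof}

\section{Counterexamples}

\subsection{Joins of oriented graphs}

Fix $r\ge2$ and $1\le j\le r$, and let $\theta$ be as in \eqref{eq:def}. Put
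\[
f_i(a)=1-e^{-a},\quad a_i^*=2\ln\frac1\theta\quad(i\le j),\qquad\quad
f_i(a)=\frac{2a}{2+a},\quad a_i^*=2\Big(\frac1\theta-1\Big)\quad(i>j).
\]
Each $f_i$ is increasing and strictly concave. Moreover $f_i'(a_i^*)=\theta^2$, $\sum f_i(a_i^*)=1$, and $\sum a_i^*=1/\sigma_{r,j}$. Hence for all $a_1,\dots,a_r\ge0$,
\begin{equation}\label{eq:tangent}
\sum_if_i(a_i)\le1+\theta^2\Big(\sum_ia_i-\frac1{\sigma_{r,j}}\Big),\quad\text{with equality only if $a_i=a_i^*$ for all $i$.}
\end{equation}

We need the theorem of Chudnovsky, Seymour, and Sullivan \cite{CSS}: an oriented graph with no directed triangle and with $k$ nonadjacent pairs can be made acyclic by deleting at most $k$ arcs.

\begin{lemma}\label{lem:join}
Let $D$ be a join of oriented graphs on nonempty sets $V_1,\dots,V_r$, with $n$ vertices in total. Suppose that either
\begin{itemize}
\item[(a)] the first $j$ parts are acyclic, or
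\item[(b)] the first $j$ parts have no directed triangle, $r\ge9$, and $|V_i|\le2n/r$ for all $i$.
\end{itemize}
Then $\sum_if_i(|V_i|/\lambda(D))\ge1$, and so $\lambda(D)\le\sigma_{r,j}n$. Moreover, there are joins of type (a) with $n\to\infty$ and $\lambda(D)=(\sigma_{r,j}-o(1))n$.
\end{lemma}

\begin{proof}
Assume (a). Let $\lambda=\lambda(D)$, let $x$ be the right Perron vector with sum $1$, and let $X_i$ be its sum over $V_i$. For $i\le j$, list $V_i$ as $v_1,v_2,\dots$ so that all arcs point to earlier vertices, and put $Y_k=1-X_i+x_{v_1}+\dots+x_{v_k}$. Then $\lambda x_{v_k}\le Y_{k-1}$, that is, $Y_k\le(1+1/\lambda)Y_{k-1}$. Therefore
\[
X_i\le1-(1+1/\lambda)^{-|V_i|}\le f_i(|V_i|/\lambda).
\]
For $i>j$, the absence of digons in $V_i$ gives
\[
\frac{\lambda X_i^2}{|V_i|}\le\lambda\sum_{v\in V_i}x_v^2\le X_i(1-X_i)+\frac{X_i^2}2,
\]
and again $X_i\le f_i(|V_i|/\lambda)$. Summing over $i$ proves the first inequality, and \eqref{eq:tangent} gives the second.

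If the first $j$ parts are transitive tournaments and the others are regular tournaments, the eigenvalue equations give $X_i=1-(1+1/\lambda)^{-|V_i|}$ and $X_i=2|V_i|/(2\lambda+|V_i|+1)$, respectively. Take $|V_i|/n\to\sigma_{r,j}a_i^*$. Then $\lambda=\Theta(n)$ and $\sum f_i(|V_i|/\lambda)=1+o(1)$, so $\lambda/n\to\sigma_{r,j}$ by monotonicity.

Now assume (b), and let $k$ be the total number of nonadjacent pairs in the first $j$ parts. By \cite{CSS} we can turn these parts into transitive tournaments by adding $k$ arcs and reversing at most $k$ arcs. It suffices to show that this does not decrease the spectral radius. Let $A_t$, $0\le t\le1$, interpolate linearly between the old and new adjacency matrices, with Perron root $\lambda_t$. Row sums give $\lambda_t\ge n-2n/r$. For the right Perron vector with sum $1$ and for $v\in V_i$ we have $1-X_i\le\lambda_tx_v\le1$, and hence $X_i\le2/(r-2)\le2/7$. So $x$ can be scaled to have entries in $[5/7,1]$, and so can the left Perron vector $y$. Then
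\[
(y^Tx)\frac{d\lambda_t}{dt}=y^T(A_1-A_0)x\ge\frac{25}{49}k-\frac{24}{49}k\ge0.\qedhere
\]
\end{proof}

\subsection{Sharpness of the bounds}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $\F_0=\{K_{r+1}^*\}$, which was treated in the introduction. Let $\mathcal A$ be the class of subdigraphs of joins of $r$ transitive tournaments, and let $\F_1$ consist of all digraphs outside $\mathcal A$. Then $\tau(\F_1)=1-\frac1{2r}=\tau$, and Lemma~\ref{lem:join} with $j=r$ gives $\sigma(\F_1)=L(\tau)$. (The spectral problem for $\mathcal A$ was studied by Lin and Shu \cite{LS}.)

Let $\mathcal B$ be the class of subdigraphs of joins of $r-1$ tournaments and one $5$-partite oriented graph. If the parts have sizes $n_1,\dots,n_r$, then by the Cauchy--Schwarz inequality the number of arcs is at most
\[
n^2-\frac12\sum_{i<r}n_i^2-\frac35n_r^2\le\rho n^2,\qquad\text{where }\rho=1-\frac3{6r-1}.
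\]
Take sizes in the approximate ratio $6:\dots:6:5$, with regular tournaments in the first $r-1$ parts and a balanced blow-up of the regular tournament of order $5$ in the last. All out-degrees are then $(\rho-o(1))n$. By Theorem~\ref{thm:main}, the largest spectral radius in $\mathcal B$ is $(\rho+o(1))n$. We have $\rho>L(\tau)$, since
\[
\frac1\rho=1+\sum_{k\ge1}\frac12\Big(\frac23\Big)^{k-1}r^{-k}<1+\sum_{k\ge1}\frac{r^{-k}}{k+1}=\frac1{L(\tau)}.
\]
Let $\F_2$ consist of all digraphs outside $\mathcal A\cup\mathcal B$. For large $n$ its spectral extremal digraphs lie in $\mathcal B$, so they have at most $\rho n^2$ arcs. On the other hand
\[
\tau-\rho=\frac1{2r(6r-1)}>\frac1{12r^2}=\frac{(1-\tau)^2}3,
\]
and in particular $\tau(\F_2)=\tau$.
\end{proof}

\subsection{A single forbidden digraph}

From now on $r$ is large, and all implied constants are absolute. Put $s=r-j+1$. The digraph $F=F_{r,j}$ consists of
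\begin{itemize}
\item a copy of $K_r^*$ on vertices $z_1,\dots,z_r$;
\item disjoint directed triangles $\Delta_1,\dots,\Delta_s$ on new vertices;
\item for each $i\in[s]$ and $k\in[r]\setminus\{i\}$, a new vertex $q_{ik}$ joined by digons to the vertices of $\Delta_i$ and to all $z_l$ with $l\ne k$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:single}(i)]
Consider a proper $r$-coloring of $\Gamma(F)$, named so that $z_k$ has color $k$. Then $q_{ik}$ has color $k$, so all of $\Delta_i$ has color $i$. This has two consequences. First, a join of $r$ oriented graphs, $j$ of which have no directed triangle, is admissible. Second, the underlying graph $G$ of $F$ is not $r$-colorable.

However, $G-z_1z_2$ is $r$-colorable: give $z_2$ color $1$, every other $z_k$ color $k$, all $q_{ik}$ color $2$, and each triangle the colors $1,3,4$. So $F$ is color-critical and $\chi(G)=r+1$.

If $D$ is $F$-free, then $\Gamma(D)$ is $G$-free. Simonovits's theorem on color-critical graphs \cite{Sim} says that $\ex(n,G)=e(T_{n,r})$ for large $n$. Hence $e(D)\le\binom n2+e(\Gamma(D))\le\binom n2+e(T_{n,r})$. A balanced join of $r$ transitive tournaments attains this bound. The same argument applies to $K_{r+1}^*$.
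\end{proof}

We record two properties of an admissible digraph $D$.
\begin{itemize}
\item[(P1)] The graph $\Gamma(D)$ is $K_{r+1}$-free, because $\chi(G)=r+1$.
\item[(P2)] Let $c_1,\dots,c_r$ be a clique of $\Gamma(D)$, and let $P_i$ be the common neighborhood in $\Gamma(D)$ of $\{c_k:k\ne i\}$. Then at least $j$ of the sets $P_i$ contain no directed triangle. Otherwise we may assume that $P_1,\dots,P_s$ each contain one, and sending $z_k$ and $q_{ik}$ to $c_k$ and $\Delta_i$ into $P_i$ is a homomorphism from $F$.
\end{itemize}

We also need an estimate for $\sigma_{r,j}$. Choose $a$ with $\sum_if_i(a)=1$, so that $a=1/r+O(r^{-2})$. Since $\frac{2a}{2+a}-(1-e^{-a})=\frac{a^3}{12}+O(a^4)$, we have $\frac{2ra}{2+a}=1+\frac j{12r^3}+O(r^{-3})$. Taking reciprocals and using \eqref{eq:tangent}, we obtain
\begin{equation}\label{eq:est}
\sigma_{r,j}\ge\frac1{ra}=1-\frac1{2r}-\frac j{12r^3}+O(r^{-3}).
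\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:single}(ii)]
The joins in Lemma~\ref{lem:join}(a) are admissible, so $\sigma(F)\ge\sigma_{r,j}$. Suppose that the inequality is strict. By Lemma~\ref{lem:reduce} there are an admissible $D$ and a weighting $w$ with $\lambda:=\lambda(D,w)>\sigma_{r,j}$. We take $w$ to maximize $\lambda(D,w)$, and we delete the vertices of weight zero. Then $D$ is strongly connected, since otherwise we could increase $\lambda$ by rescaling all the weight onto a strong component which attains it. By \eqref{eq:est} and the bound $\sigma\le\tau$,
\[
\lambda=1-\frac1{2r}+O(r^{-2}).
\]

Write $\Gamma=\Gamma(D)$, and let $\E$ denote the average over vertices with respect to $w$. Let $\alpha_v$ be the weight of the vertices that are not out-neighbors of $v$, and $\beta_v$ the weight of those that are not in-neighbors. Both include $v$ itself, and $\E\alpha=\E\beta$. Put $\delta_v=(\alpha_v-\beta_v)/2$.

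\begin{claim}\label{cl:1}
We have $\alpha_v+\beta_v=1/r+O(r^{-2})$ for all $v$, and $1-\lambda=\E\beta+\E\delta^2+O(r^{-3})$.
\end{claim}

\begin{proof}
Choose positive $x,y$ with $AWx=\lambda x$, $A^TWy=\lambda y$, and $\E x=\E y=1$. The left Perron vector of $AW$ is $Wy$. Put $\kappa=\E[xy]$ and $p_v=w_vx_vy_v/\kappa$. Lemma~\ref{lem:fk} gives $\lambda(D,p)\ge\lambda\prod(p_v/w_v)^{p_v}$, and the product exceeds $1$ unless $p=w$. By the choice of $w$, therefore, $x_vy_v=\kappa$ for every $v$.

The eigenvalue equations give $x_v,y_v\le1/\lambda$. Expanding $\E[(1/\lambda-x)(1/\lambda-y)]\ge0$ yields $\kappa\ge1-(1/\lambda-1)^2$. Also $1=\E y=\kappa\,\E[1/x]\ge\kappa$. So $\kappa=1+O(r^{-2})$, and $x_v,y_v\in[\kappa\lambda,1/\lambda]$ are both $1+O(1/r)$. Now
\begin{equation}\label{eq:eig}
1-\lambda x_v=\sum_u(1-A_{vu})w_ux_u=\alpha_v(1+O(1/r)).
\end{equation}
Thus $\alpha_v=O(1/r)$ and $\lambda x_v=1-\alpha_v+O(r^{-2})$. In the same way $\beta_v=O(1/r)$ and $\lambda y_v=1-\beta_v+O(r^{-2})$. Multiplying the two equations gives the first assertion.

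It follows that $\beta_v-\frac1{2r}$ and $x_v-1$ both equal $-\delta_v+O(r^{-2})$. Averaging the first equality in \eqref{eq:eig} over $v$, we get
\[
1-\lambda=\E[\beta x]=\E\beta+\E\big[(\beta-\tfrac1{2r})(x-1)\big]=\E\beta+\E\delta^2+O(r^{-3}).\qedhere
\]
\end{proof}

Let $\mu=\max_v(\alpha_v+\beta_v)=1/r+O(r^{-2})$. The non-neighbors in $\Gamma$ of any vertex, including the vertex itself, have weight at most $\mu$.

\begin{claim}\label{cl:2}
We have $\E\delta^2\ge j/(12r^3)-O(r^{-3})$.
\end{claim}

\begin{proof}
If $\Gamma$ were $K_r$-free, the Motzkin--Straus theorem \cite{MS} would give $e(D,w')\le\frac12+\frac12(1-\frac1{r-1})$ for every weighting $w'$. Then \eqref{eq:upper} would give $\lambda\le1-\frac1{2r}-\frac1{2r^2}$, contrary to \eqref{eq:est}. So there is a clique $c_1,\dots,c_r$. Define $P_i$ as in (P2). By (P1), each $P_i$ induces an oriented graph and consists of non-neighbors of $c_i$ in $\Gamma$. In particular the $P_i$ are disjoint, and $\varepsilon_i:=\mu-w(P_i)\ge0$. A vertex in none of the $P_i$ is a non-neighbor of at least two clique vertices. Hence $2-\sum w(P_i)\le r\mu$, which gives
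\[
\sum_i\varepsilon_i\le2r\mu-2=O(1/r).
\]

Fix a set $P=P_i$ without a directed triangle. Let $K=A^T-A$, so that $2\delta_v=\sum_uK_{vu}w_u$. For $v\in P$, every $u\in P$ contributes at least $w_u$ to
\[
\alpha_v+\beta_v=\sum_u(2-A_{uv}-A_{vu})w_u\le w(P)+\varepsilon_i.
\]
So the vertices of $P$ not adjacent to $v$ have weight at most $\varepsilon_i$, and so do the vertices $u\notin P$ with $K_{vu}\ne0$. The second fact gives
\[
4\sum_{v\in P}w_v\delta_v^2=\sum_{v,u,u'\in P}w_vw_uw_{u'}K_{vu}K_{vu'}+O(\varepsilon_i/r^2).
\]
By the first fact, the triples containing a repeated or nonadjacent pair have total weight $O(\varepsilon_i/r^2)$. Every other triple is transitive, and the average of $K_{vu}K_{vu'}$ over its six orderings is $1/3$. The right side therefore equals $\mu^3/3+O(\varepsilon_i/r^2)$. Summing over $j$ such sets proves the claim.
\end{proof}

\begin{claim}\label{cl:3}
There is a partition $V(D)=V_1\cup\dots\cup V_r$ with $w(V_i)=1/r+O(r^{-3/2})$ such that no part contains a digon and at least $j$ parts contain no directed triangle.
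\end{claim}

\begin{proof}
Claims~\ref{cl:1} and~\ref{cl:2} and \eqref{eq:est} give $\E\beta\le\frac1{2r}+O(r^{-3})$. Give the ordered pair $(u,v)$ weight $w_uw_v$. The pairs which are not edges of $\Gamma$ have weight at most $\E(\alpha+\beta)\le1/r+O(r^{-3})$.

F\"uredi \cite{Fur} proved that a $K_{r+1}$-free graph of order $n$ with at least $e(T_{n,r})-t$ edges can be made $r$-partite by deleting at most $t$ edges. Apply this to a large blow-up of $\Gamma$, and put each vertex of $\Gamma$ in the part of a randomly chosen copy of itself. This shows that $\Gamma$ has an $r$-partition in which the edges inside parts have weight $O(r^{-3})$. Let $V_1,\dots,V_r$ minimize this weight, and let $\zeta$ be the weight of the non-edges between different parts. Counting non-edges gives $\sum w(V_i)^2+\zeta\le1/r+O(r^{-3})$, that is,
\[
\sum_i\big(w(V_i)-1/r\big)^2+\zeta=O(r^{-3}).
\]
This proves the estimate for $w(V_i)$. By a union bound it also gives the following.
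\begin{itemize}
\item[$(*)$] Take sets of weight at least $1/(10r)$ in distinct parts, and independently choose one vertex from each with probability proportional to $w$. These vertices form a clique of $\Gamma$ with probability at least $1-100r^2\zeta>1/2$.
\end{itemize}

In the rest of this proof, neighbors are taken in $\Gamma$. Suppose the neighbors of a vertex in its own part have weight at least $1/(10r)$. By minimality the same holds in every part, and $(*)$ produces a $K_{r+1}$, contrary to (P1). Hence, for every $v\in V_i$, the non-neighbors of $v$ outside $V_i$ have weight at most
\[
\mu-w(V_i)+\frac1{10r}\le\frac1{9r}.
\]
If some part contained an edge, its ends would have common neighbors of weight at least $1/(2r)$ in every other part, and $(*)$ would again produce a $K_{r+1}$. So no part contains a digon.

Finally, suppose that $s$ parts, say $V_1,\dots,V_s$, contain directed triangles. Choose $c_k\in V_k$ at random as in $(*)$ for all $k$, and let $Z$ be the set of vertices which are non-neighbors of some $c_k$ from another part. The expected weight of $Z$ is at most $2r\zeta=O(r^{-2})$. So we can choose the $c_k$ to form a clique with $w(Z)\le1/(9r)$. Send $z_k$ to $c_k$ and $\Delta_i$ to a directed triangle in $V_i$. Send $q_{ik}$ to a common neighbor of that triangle in $V_k\setminus Z$, which exists because $w(V_k)>4/(9r)$. This is a homomorphism from $F$ to $D$, a contradiction.
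\end{proof}

By Claim~\ref{cl:3}, every large blow-up of $(D,w)$ is a spanning subdigraph of a join as in Lemma~\ref{lem:join}(b). Hence $\lambda\le\sigma_{r,j}$, which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}(iii)]
Suppose that $D_n\in\SPEX(n,F)$ has $\ex(n,F)-o(n^2)$ arcs along a sequence of $n$. Then $\Gamma(D_n)$ is $G$-free and has $e(T_{n,r})-o(n^2)$ edges. By the Erd\H{o}s--Simonovits stability theorem \cite{Sim}, it differs from $T_{n,r}$ in $o(n^2)$ pairs.

Fix $0<\varepsilon<1/r$, take $m$ large, and then take $n$ large. By Lemmas~\ref{lem:sample} and~\ref{lem:reduce}, with positive probability a uniform $m$-sample $H$ of $D_n$ has all of the following properties: it is admissible, $\lambda(H)\ge(\sigma_{r,j}-\varepsilon)m$, and $\Gamma(H)$ is complete $r$-partite with nonempty parts of size at most $(1/r+\varepsilon)m$. Thus $H$ is a join of $r$ oriented graphs, and by (P2) at least $j$ of them have no directed triangle. Lemma~\ref{lem:join}(b) gives
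\[
\sum_if_i\Big(\frac{1/r+\varepsilon}{\sigma_{r,j}-\varepsilon}\Big)\ge1.
\]
Letting $\varepsilon\to0$, we find that equality holds in \eqref{eq:tangent} when every $a_i$ equals $1/(r\sigma_{r,j})$. So all $a_i^*$ are equal. This is false when $1\le j<r$, since $\ln(1/\theta)<1/\theta-1$.
\end{proof}

\section{Proof of Corollary~\ref{cor:loss}}

Parts (i) and (iii) of Theorem~\ref{thm:main} give $e(D)\ge(L(\tau)-o(1))n^2$, while $\ex(n,\F)=(\tau+o(1))n^2$. With $d=2(1-\tau)<1$ we have
\[
L(\tau)=\frac{d}{-\ln(1-d)}=1-\frac d2-\frac{d^2}{12}+O(d^3)=\tau-\frac{(1-\tau)^2}3+O((1-\tau)^3).
\]
The families $\F_2$ of Proposition~\ref{prop:sharp}, with $r\to\infty$, show that $\frac13$ cannot be lowered.\qed

\section{Concluding remarks}

Theorem~\ref{thm:main} shows that the Tur\'an density of a family of digraphs confines its spectral density to a short interval. By Theorem~\ref{thm:single}, even the exact Tur\'an number of a single digraph need not say more: for large $r$, the digraphs $K_{r+1}^*$ and $F_{r,r}$ have the same Tur\'an number for all large $n$, and they lie at opposite ends of the interval. A directed version of Theorem~\ref{thm:byrne} will therefore need some hypothesis on the extremal digraphs themselves, and Theorem~\ref{thm:main}(ii) suggests near-regularity.

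We have shown that the lower bound $L(\tau)$ is attained for $\tau=1-\frac1{2r}$, but not for other densities in $(1/2,1)$. We have also made no attempt to find the least $r$ for which Theorem~\ref{thm:single} holds. The following questions remain.
\begin{itemize}
\item[(1)] What is the least spectral density of a family with a given Tur\'an density not of the form $1-\frac1{2r}$?
\item[(2)] Is there a single digraph $F$ with $\tau(F)=3/4$ and $\sigma(F)=1/(2\ln2)$?
\item[(3)] Which additional assumptions give $\SPEX(n,\F)\subseteq\EX(n,\F)$ when $\sigma(\F)=\tau(\F)$?
\end{itemize}

\end{document}
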